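\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\rr}{\mathfrak{rr}}
\newcommand{\rrf}{\mathfrak{rr}_f}
\newcommand{\rri}{\mathfrak{rr}_i}
\newcommand{\non}[1]{\mathbf{non}(\mathcal{#1})}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Small Rearrangement Numbers from the Harmonic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can fewer than continuum many permutations be enough to give every
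conditionally convergent series a different finite sum, and also an
infinite one? Blass, Brendle, Brian, Hamkins, Hardy, and Larson proved
that, consistently, they can. We give a short, self-contained proof of
their theorem. A single $\sigma$-centered forcing construction cuts
$\N$ into finite pieces on which each ground-model series imitates a
multiple of $1-1+\frac12-\frac12+\cdots$, and two textbook
rearrangements of that series finish the argument. The construction
also shows that $\rrf<\non N$ is consistent, which those authors left
open.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By Riemann's theorem, the terms of a conditionally convergent series
can be permuted so as to produce any finite or infinite sum. The
permutation depends on the series, and Hardy \cite{hardy} asked how
many permutations one must keep in stock to spoil the sum of every
such series. This number is called $\rr$. If the spoiled series must
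have a different finite sum, or an infinite sum, one gets the
potentially larger numbers $\rrf$ and $\rri$. Blass, Brendle, Brian,
Hamkins, Hardy, and Larson \cite{rr} showed that all three are
uncountable and that
\[
\rrf=\rri=\aleph_1<\cc
\]
is consistent with ZFC, with the continuum $\cc$ as large as desired.
This is their main consistency theorem. It implies, in particular,
that $\rr=\cc$ is independent of ZFC.

We give a simpler proof, modeled on the series
\[
1-1+\tfrac12-\tfrac12+\tfrac13-\tfrac13+\cdots=0.
\]
If its $j$th negative term is postponed until just after its $(2j)$th
positive term, the sum becomes $\log2$. If it is postponed until just
after the $(j^2)$th, the sum becomes $+\infty$. Given a linear
functional $L$ that vanishes on the absolutely convergent series, we
force a partition of $\N$ into finite pieces $x_1,y_1,x_2,y_2,\dots$
such that every convergent series $a$ in the ground model has sum
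about $L(a)/k$ on $x_k$ and about $-L(a)/k$ on $y_k$. The same two
rearrangements, applied to the pieces, then change the sum of $a$ by
$L(a)\log2$ or, when $L(a)\ne0$, send it to $\pm\infty$.

Section~\ref{def} contains the definitions and two easy lemmas. In
Section~\ref{blocks} we construct one pair of pieces for finitely many
series, and in Section~\ref{harm} we compute the rearranged sums.
These sections need only linear algebra and elementary analysis.
Section~\ref{force}, which completes the proof, assumes the basic
facts about finite-support iteration \cite[Chapter~VIII]{kunen}.
Section~\ref{supp} contains two supplements that the main proof does
not use.

\subsection*{Earlier work}
The proof in \cite[Sections~8 and~9]{rr} uses two unrelated forcings.
The one for $\rrf$ rests on the L\'evy--Steinitz theorem, Steinitz's
polygonal confinement theorem, and three density lemmas that manage a
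shrinking error allowance. The one for $\rri$ requires a preliminary
forcing of Martin's Axiom for $\sigma$-centered posets, a recursion of
length $\cc$ that builds a matrix of sets, and a further density
argument. (It also applies to series that merely have a conditionally
convergent rearrangement. That extension is not part of the theorem,
and we do not reprove it.) Larson \cite{larson} simplified the first
construction in the case of countably many series with prescribed
sums, reproving a theorem of Troyanski \cite{troy}. Recently Rodrigues
\cite{rod} proved that $\rr$ is the least size of a nonmeager set of
reals, which improves the lower bounds for $\rrf$ and $\rri$ but gives
no upper bound for them. We know of no other proof of the consistency
theorem.

From \cite{rr} we take the argument for Lemma~\ref{lower}, the plan of
an $\omega_1$-step iteration, and the ideas of working modulo
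absolutely convergent series and of using polygonal confinement.
Lemma~\ref{steinitz} is a form of that theorem of Steinitz
\cite{steinitz}, and its proof is due to Grinberg and Sevast'yanov
\cite{gs}. The separation and rounding steps in Lemma~\ref{block} are
familiar from proofs of the L\'evy--Steinitz theorem; see
\cite[Chapter~2]{kadets}. Our forcing has the usual stem-and-promise
form of almost disjoint coding. What is new is the reduction to the
harmonic series. It lets each block be chosen independently of the
errors made in earlier blocks, and it yields both kinds of limit from
the same generic object.

\section{Definitions and First Observations}\label{def}

\begin{df}
Consider families $C$ of permutations of $\N$ such that, for each
conditionally convergent real series $\sum_na_n$, some $p\in C$ makes
$\sum_na_{p(n)}$
\begin{enumerate}
\item[(a)] fail to converge to $\sum_na_n$,
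\item[(b)] converge to a real number other than $\sum_na_n$, or
\item[(c)] diverge to $+\infty$ or to $-\infty$.
\end{enumerate}
The least possible sizes of $C$ for requirements (a), (b), and (c) are
$\rr$, $\rrf$, and $\rri$, respectively.
\end{df}

Thus $\rr\le\rrf,\rri\le\cc$. Let $\bb$ be the least size of a family
of functions $\N\to\N$ that no single function eventually dominates.
Diagonalization shows that $\bb$ is uncountable.

\begin{la}[\cite{rr}]\label{lower}
$\bb\le\rr$. In particular, $\rr$, $\rrf$, and $\rri$ are uncountable.
\end{la}

\begin{proof}
Let $|C|<\bb$. For $p\in C$, choose $f_p(n)$ so that
$p^{-1}(m)>p^{-1}(n)$ for all $m\ge f_p(n)$. Let $g$ eventually
dominate every $f_p$ and satisfy $g(n)>n$. Put $n_0=0$ and
$n_{k+1}=g(n_k)$. The series with $(-1)^k/(k+1)$ in position $n_k$ and
zeros elsewhere converges conditionally. For each $p\in C$, the
sequence $p^{-1}(n_k)$ is eventually increasing. So $p$ keeps all but
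finitely many nonzero terms in order, and it preserves the sum.
\end{proof}

Let $S$ be the real vector space of sequences $a=(a_n)_{n\in\N}$ for
which $\sum_na_n$ converges, and let $\ell^1$ be the subspace where the
convergence is absolute. A \emph{shift} is a linear map $L:S\to\R$
that vanishes on $\ell^1$.

\begin{la}\label{shifts}
There are shifts $L_j$, for $j\in\N$, such that each
$a\in S\setminus\ell^1$ has $L_j(a)\ne0$ for some $j$.
\end{la}

\begin{proof}
The space $S/\ell^1$ has dimension at most $\cc$, and $\R^\N$ contains
the $\cc$ linearly independent vectors $(1,t,t^2,\dots)$, $t\in\R$. So
there is a linear map $S\to\R^\N$ with kernel $\ell^1$. Take its
coordinates.
\end{proof}

\begin{notat}
A \emph{list} is a finite, possibly empty, sequence of distinct
natural numbers. For $a\in S$ and a list $x$, let $a(x)$ be the sum of
$a_n$ over the entries $n$ of $x$. Let $M_a(x)$ be the maximum of
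$|a(x')|$ over the initial segments $x'$ of $x$. Put
\[
t_m(a)=\sup_{n\ge m}|a_m+\dots+a_n|,
\]
so that $t_m(a)\to0$ as $m\to\infty$. We give $\R^d$ the maximum norm.
\end{notat}

\section{Moving Weights, Good Blocks}\label{blocks}

The aim of this section is Lemma~\ref{block}, which will supply the
only nontrivial density argument for our forcing. We begin with two
classical facts. Call a number \emph{fractional} if it lies strictly
between $0$ and $1$.

\begin{la}\label{frac}
Let $J$ be finite. If a system of $d$ linear equations has a solution
in $[0,1]^J$, then it has one there with at most $d$ fractional
coordinates.
\end{la}

\begin{proof}
If a solution has more than $d$ fractional coordinates, then the
homogeneous system has a nonzero solution supported on them. Move in
that direction until one of them reaches $0$ or $1$, and repeat.
\end{proof}

\begin{la}[Steinitz]\label{steinitz}
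Let $v_n$, for $n$ in a finite set $J$, be vectors in $\R^d$ of norm
at most $\delta$, and let $\sigma$ be the line segment from $0$ to
their sum. Then $J$ can be ordered so that every partial sum is within
$d\delta$ of $\sigma$.
\end{la}

\begin{proof}
Any sum of at most $d$ of the vectors is within $d\delta$ of $0$, so
assume $|J|>d$. Call $A\subseteq J$ \emph{balanced} if there are
weights $w_n\in[0,1]$ with
\[
\sum_{n\in A}w_n=|A|-d\qquad\text{and}\qquad\sum_{n\in A}w_nv_n\in\sigma.
\]
In that case $\sum_{n\in A}(1-w_n)=d$, so $\sum_{n\in A}v_n$ is within
$d\delta$ of $\sigma$. Constant weights show that $J$ is balanced. It
therefore suffices to show that a balanced set $A$ with $|A|>d$ stays
balanced when a suitable element is removed. We can then order $J$
from the last element backward, until only $d$ elements remain.

Scale the weights down so that their total is $|A|-d-1$. The weighted
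sum stays in $\sigma$. By Lemma~\ref{frac}, without changing the total
or the weighted sum, we can arrange that at most $d+1$ weights are
fractional. The numbers $1-w_n$ now add up to $d+1$, while the
fractional ones among them add up to less than $d+1$. Hence some $w_n$
is $0$, and $A\setminus\{n\}$ is balanced.
\end{proof}

\begin{df}
A \emph{block starting at $m$} is a pair $(x,y)$ of lists whose
concatenation enumerates, without repetition, a nonempty interval
$[m,m')$ of $\N$. For $a\in S$, $r\in\R$, and an integer $k\ge1$, the
block is \emph{$k$-good for $(a,r)$} if
\begin{align}
\Bigl|a(x)-\frac rk\Bigr|&\le\frac1{k^2},\label{sum}\\
M_a(x),\ M_a(y)&\le\frac{|r|+1}k+t_m(a).\label{max}
\end{align}
\end{df}

\begin{la}\label{block}
Let $L$ be a shift, let $F\subseteq S$ be finite, and let $m\ge0$ and
$k\ge1$. Some block starting at $m$ is $k$-good for $(a,L(a))$ for all
$a\in F$.
\end{la}

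\begin{proof}
We may assume that $d=|F|\ge1$. In $\R^F$, put $v_n=(a_n)_{a\in F}$
and $u=(L(a)/k)_{a\in F}$. Let $\delta=1/((2d+2)k^2)$, and choose
$N>m$ such that $\nm{v_i+\dots+v_j}\le\delta$ whenever $N\le i\le j$.

Let $Z$ be the convex set of all finite sums $\sum_{n\ge N}w_nv_n$
with $w_n\in[0,1]$. We claim that $u$ lies in its closure. If not,
some $c\in\R^F$ satisfies $c\cdot u>\sup_{z\in Z}c\cdot z$. For the
series $b=\sum_{a\in F}c_aa\in S$, whose terms are $b_n=c\cdot v_n$,
this says that
\[
\frac{L(b)}k>\sum_{n\ge N}\max\{b_n,0\}\ge0.
\]
A convergent series whose positive terms have a finite sum converges
absolutely. So $L(b)=0$, a contradiction.

Thus, for some $m'>N$, there are weights $w_n\in[0,1]$ on $[N,m')$
with $\nm{\sum_nw_nv_n-u}\le\delta$. By Lemma~\ref{frac}, we may
assume that at most $d$ of them are fractional. Let $X=\{n:w_n=1\}$
and $Y=[N,m')\setminus X$. Discarding the fractional terms costs at
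most $d\delta$, and the sum of all the $v_n$ over $[N,m')$ has norm at
most $\delta$. Therefore
\[
\Bigl\lVert\sum_{n\in X}v_n-u\Bigr\rVert\le(d+1)\delta
\qquad\text{and}\qquad
\Bigl\lVert\sum_{n\in Y}v_n+u\Bigr\rVert\le(d+2)\delta.
\]
Order $X$ and $Y$ by Lemma~\ref{steinitz}, obtaining lists $x$ and
$y'$. Reading off the coordinate $a\in F$, we get \eqref{sum} with
$r=L(a)$, and also
\[
M_a(x),\ M_a(y')\le\frac{|L(a)|}k+(2d+2)\delta\le\frac{|L(a)|+1}k.
\]
Let $y$ consist of $m,m+1,\dots,N-1$ followed by $y'$. Then
$M_a(y)\le t_m(a)+M_a(y')$, so the block $(x,y)$ satisfies
\eqref{max} as well.
\end{proof}

\section{Harmonic Sums, Finite and Infinite Limits}\label{harm}

A \emph{block sequence} is a finite or infinite sequence of blocks
$(x_1,y_1)$, $(x_2,y_2),\dots$ whose intervals $I_1,I_2,\dots$ are
consecutive, beginning at $0$. An infinite block sequence determines
two permutations of $\N$ by concatenation:
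\begin{align*}
p&=x_1\,x_2\ y_1\ x_3\,x_4\ y_2\ x_5\,x_6\ y_3\cdots,\\
q&=x_1\ y_1\ x_2\,x_3\,x_4\ y_2\ x_5\cdots x_9\ y_3\cdots.
\end{align*}
In each, the lists $x_k$ appear in order and $y_j$ comes directly
after $x_{g(j)}$, where $g(j)=2j$ for $p$ and $g(j)=j^2$ for $q$.

\begin{la}\label{limits}
Let $a\in S$ have sum $s$, and let $r\in\R$. Suppose that, for all
large $k$, the $k$th block of an infinite block sequence is $k$-good
for $(a,r)$. Then
\[
\sum_na_{p(n)}=s+r\log2.
\]
If $r\ne0$, then $\sum_na_{q(n)}$ diverges to $+\infty$ or to
$-\infty$, according to the sign of $r$.
\end{la}

\begin{proof}
Since $\min I_k\to\infty$, \eqref{max} shows that $M_a(x_k)$ and
$M_a(y_k)$ tend to $0$. So we need only consider partial sums that
stop at the end of a list. Such a sum runs over $x_1,\dots,x_i$ and
$y_1,\dots,y_j$, where $g(j)\le i\le g(j+1)$, and $j\to\infty$ as we
go along. Since $i\ge j$, \eqref{sum} shows that it equals
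\[
\sum_{n\in I_1\cup\dots\cup I_j}a_n+\sum_{j<k\le i}a(x_k)
=s+r\sum_{j<k\le i}\frac1k+o(1)
=s+r\log\frac ij+o(1),
\]
with errors that tend to $0$ as $j\to\infty$, uniformly in $i$. For
$p$ we have $i/j\to2$, and for $q$ we have $i/j\ge j\to\infty$.
\end{proof}

\section{Forcing Both Kinds of Limit}\label{force}

\begin{df}
Let $L$ be a shift. A condition in $\PP_L$ is a pair $(B,F)$, where
$B$ is a finite block sequence and $F$ is a finite subset of $S$. We
put $(B',F')\le(B,F)$ if
\begin{itemize}
\item $B'$ extends $B$ and $F'\supseteq F$, and
\item whenever $|B|<k\le|B'|$ and $a\in F$, the $k$th block of $B'$ is
  $k$-good for $(a,L(a))$.
\end{itemize}
\end{df}

This is a partial order. Finitely many conditions with the same $B$
have a common extension, obtained by taking the union of their sets
$F$. There are only countably many $B$, so $\PP_L$ is
$\sigma$-centered.

\begin{la}\label{step}
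$\PP_L$ adds permutations $p$ and $q$ with the following property. For
every $a\in S$ in the ground model,
$\sum_na_{p(n)}=\sum_na_n+L(a)\log2$, and if $L(a)\ne0$ then
$\sum_na_{q(n)}$ diverges to $+\infty$ or to $-\infty$.
\end{la}

\begin{proof}
By Lemma~\ref{block}, any condition can be extended by one more block.
So the first components of the conditions in a generic filter $G$ form
an infinite block sequence. Any $a\in S$ can be added to the second
component of any condition, so $G$ contains some $(B,F)$ with
$a\in F$. For each $k>|B|$, the $k$th generic block occurs in an
extension of $(B,F)$, and so it is $k$-good for $(a,L(a))$. Apply
Lemma~\ref{limits} in the generic extension.
\end{proof}

\begin{thm}\label{main}
There is a ccc forcing that preserves the value of $\cc$ and forces
$\rr=\rrf=\rri=\aleph_1$. Hence it is consistent with ZFC that
$\rrf=\rri=\aleph_1<\cc$, with $\cc$ arbitrarily large.
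\end{thm}

\begin{proof}
Let $\QQ$ be the finite-support product of the posets $\PP_{L_j}$, for
shifts $L_j$ as in Lemma~\ref{shifts}. It has size $\cc$. It is
$\sigma$-centered, because finitely many conditions with the same
support and the same block sequences have a common extension. By
Lemma~\ref{step}, it adds countably many permutations such that every
conditionally convergent series in the ground model is given a
different finite sum by one of them and an infinite sum by another.

Iterate $\QQ$, defined afresh at each stage, for $\omega_1$ steps with
finite support. The iteration is ccc, so it preserves cardinals. It
does not increase $\cc$, by the usual count of names, since
$\cc^{\aleph_0}=\cc$. Every series in the final model already belongs
to the model at some countable stage, and the behavior of a given
series under a given permutation is absolute. So the $\aleph_1$
permutations added along the way witness $\rrf,\rri\le\aleph_1$.
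Lemma~\ref{lower} gives $\rr\ge\aleph_1$.
\end{proof}

Under the continuum hypothesis, Lemma~\ref{lower} gives
$\rr=\rrf=\rri=\cc$. Thus, for each of the three numbers, equality
with $\cc$ is independent of ZFC.

\begin{rmk}
As in \cite{rr}, we can replace $\aleph_1$ by any regular uncountable
$\kappa\le\cc$. Iterate for $\kappa$ steps, with Hechler forcing as
one more factor of $\QQ$. The argument above gives
$\rrf,\rri\le\kappa$, while the dominating reals and Lemma~\ref{lower}
give $\kappa\le\bb\le\rr$.
\end{rmk}

\section{Cohen Reals and Measure, Two Supplements}\label{supp}

Countably many permutations per step were enough for
Theorem~\ref{main}. The forcing in \cite[Section~8]{rr} handles all
ground-model series with one permutation, and it makes all their sums
new reals. A suitable choice of shift recovers this too.

\begin{cor}
There is a $\sigma$-centered forcing that adds permutations $p$ and
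$q$ such that, for every conditionally convergent series $a$ in the
ground model $V$, the series $\sum_na_{p(n)}$ converges to a real
outside $V$ and $\sum_na_{q(n)}$ diverges to $+\infty$ or to
$-\infty$.
\end{cor}

\begin{proof}
In $V$, let $(e^t)_{t\in T}$, with $T\subseteq\R$, represent a basis
of $S/\ell^1$. Add a Cohen real $z$. The $e^t$ remain independent
modulo $\ell^1$. Indeed, by compactness, independence of
$e^{t_1},\dots,e^{t_d}$ is equivalent to
\[
\lim_{N\to\infty}\ \min_{\nm c=1}\ \sum_{n<N}\Bigl|\sum_{i=1}^dc_ie^{t_i}_n\Bigr|=\infty,
\]
and this is absolute because each minimum is an infimum over rational
$c$. So $V[z]$ has a shift $L$ with $L(e^t)=1/((z-t)\log2)$ for all
$t\in T$. Force with $\PP_L$ over $V[z]$. The two-step iteration is
$\sigma$-centered.

Modulo $\ell^1$, a conditionally convergent $a\in V$ is a nontrivial
finite combination $\sum_tc_te^t$ with coefficients in $V$. By
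Lemma~\ref{step},
\[
\sum_na_{p(n)}=\sum_na_n+\sum_t\frac{c_t}{z-t}.
\]
This is the value at $z$ of a nonconstant rational function with
coefficients in $V$. If it were in $V$, then $z$ would be a root of a
nonzero polynomial with coefficients in $V$, and so $z\in V$. Hence
the sum is new. In particular $L(a)\ne0$, so $q$ behaves as claimed.
\end{proof}

Let $\non N$ be the least size of a set of reals that is not Lebesgue
null. In \cite[Section~9]{rr}, the consistency of $\rri<\non N$ is
deduced from $\sigma$-centeredness. The same question for $\rrf$ is
left open there, for lack of a $\sigma$-centered forcing that produces
finite sums. We now have such a forcing, and the deduction from
\cite{rr} applies.

\begin{cor}
It is consistent with ZFC that $\rrf=\rri<\non N$.
\end{cor}

\begin{proof}
We use three standard facts. A finite-support iteration of at most
$\cc$ many $\sigma$-centered forcings is $\sigma$-centered
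\cite{tall}. Every real in a $\sigma$-centered extension lies in a
Borel null set coded in the ground model \cite{bj}. Under Martin's
Axiom, a union of fewer than $\cc$ null sets is null \cite{kunen}.

Perform the iteration of Theorem~\ref{main} over a model $V$ of
Martin's Axiom with $\cc>\aleph_1$. Let $A$ be a set of $\aleph_1$
reals in the extension. By the first two facts and the ccc, $V$ has a
family of at most $\aleph_1$ Borel null sets whose reinterpretations
cover $A$. By the third fact, they are all contained in one Borel null
set in $V$, and these inclusions are absolute. So $A$ is null, and
$\non N>\aleph_1$.
\end{proof}

\section{A Question}

Whether $\rrf$ and $\rri$ can differ is asked in \cite{rr}. Our proof
obtains finite and infinite limits from the same block sequence, but
an arbitrary permutation that changes a sum does not come with such a
sequence. This suggests singling out one direction of the problem.

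\begin{que}
Is $\rri\le\rrf$ a theorem of ZFC?
\end{que}

\end{document}
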